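\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{claim}{Claim}
\newtheorem{fact}{Fact}
\newcommand{\ex}{\operatorname{ex}}
\newcommand{\gs}{\gamma^{*}}
\newcommand{\F}{\mathcal F}

\begin{document}

\title{A Proof of the $\frac13$-Conjecture for Domination\\ in Cubic Bipartite Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A set of vertices dominates a graph $G$ if each vertex of $G$ lies in the set or has a neighbor in it, and the domination number $\gamma(G)$ is the least size of such a set. In 2009 Kostochka asked whether every cubic bipartite graph $G$ of order~$n$ satisfies $\gamma(G)\le \frac13 n$. Dorbec and Henning proved this for graphs with neither $4$-cycles nor $8$-cycles, and Cheng, Shen and Zhang recently proved it for graphs without $4$-cycles. We prove the conjecture in full. More generally, in every bipartite graph of order~$n$ and maximum degree at most~$3$, the vertices of degree~$3$ can be dominated by at most $\frac13 n$ vertices. The bound is sharp. The proof rests on a structure theorem for partitions of a subcubic graph into stars, which reduces the problem to graphs without $4$-cycles.
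\end{abstract}

\section{Introduction}

A set $D$ of vertices is a \emph{dominating set} of a graph $G$ if each vertex of $G$ belongs to $D$ or has a neighbor in $D$. The least size of a dominating set is the \emph{domination number} $\gamma(G)$.

Reed~\cite{Re} proved that $\gamma(G)\le\frac38 n$ for every cubic graph $G$ of order~$n$, and conjectured the bound $\lceil n/3\rceil$ for connected cubic graphs. Kostochka and Stodolsky~\cite{KS05} found counterexamples, and Kelmans~\cite{Ke} found arbitrarily large $2$-connected ones with $\gamma(G)=(\frac13+\frac1{60})n$. In the other direction, Kostochka and Stocker~\cite{KSt} lowered Reed's bound to $\frac5{14}n$ for connected cubic graphs with $n>8$.

This raised the question of which cubic graphs do satisfy $\gamma(G)\le\frac13n$. L\"owenstein and Rautenbach~\cite{LR} showed that girth at least~$83$ is enough, and Verstra\"ete conjectured in 2010 that girth at least~$6$ is enough (see~\cite{DH}). Kostochka asked in 2009 whether it is enough to be bipartite. His question appears in~\cite{KS09} and was stated as a conjecture by Henning.

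\begin{conjecture}[\cite{He}]\label{conj}
Every cubic bipartite graph $G$ of order $n$ satisfies $\gamma(G)\le\frac13n$.
\end{conjecture}

Dorbec and Henning advanced both conjectures.

\begin{theorem}[\cite{DH}]\label{t:DH}
Every cubic graph $G$ of order $n$ with girth at least $6$ and with no cycle of length $7$ or $8$ satisfies $\gamma(G)\le\frac13n$.
\end{theorem}

Cheng, Shen and Zhang refined their method and proved Verstra\"ete's conjecture.

\begin{theorem}[\cite{CSZ}]\label{t:CSZ}
Every cubic graph $G$ of order $n$ with girth at least $6$ satisfies $\gamma(G)\le\frac13n$.
\end{theorem}

Thus Conjecture~\ref{conj} remained open for graphs that contain a $4$-cycle. There is a reason why these need a different method. Both theorems are proved by induction on subcubic graphs. For a bipartite graph with $n_3$ vertices of degree~$3$, with $n_2$ of degree~$2$ and with no others, the inductive statement reads $12\gamma\le 4n_3+5n_2$. When $4$-cycles are allowed, this fails by a linear amount.

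To see this, take a vertex $d$ with neighbors $a,b,c$. Join two degree-$2$ vertices of a copy of $K_{2,3}$ to $a$ and $c$, one to each, and join a second copy to $b$ and $c$ in the same way. Arrange an even number of these $14$-vertex graphs in a ring, joining each $a$ to the next $b$. A dominating set has at least five vertices in each of them, while each contributes only $58$ to $4n_3+5n_2$.

\section{Main results}

We prove Conjecture~\ref{conj}.

\begin{theorem}\label{t:cubic}
Every cubic bipartite graph $G$ of order $n$ satisfies $\gamma(G)\le\frac13n$.
\end{theorem}

The bound is attained by a connected graph of every order divisible by~$6$. Take copies of $K_{3,3}$ with one edge deleted, and join them in a ring through their vertices of degree~$2$. No single vertex dominates the other four vertices of a copy, so a dominating set has at least two vertices in each copy.

\section{Notation}

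Graphs are finite and simple, and all congruences are modulo~$3$. A graph is \emph{subcubic} if its degrees are at most~$3$, and a vertex is \emph{cubic} if it has degree~$3$. We identify a vertex set $Z$ with the subgraph it induces, and write $Z+u$ and $Z-u$ for $Z\cup\{u\}$ and $Z\setminus\{u\}$. An edge \emph{leaves} $Z$ if exactly one of its ends is in $Z$, and it then \emph{starts} at that end. A set $D$ \emph{dominates} $Z$ if $Z$ is contained in the closed neighborhood $N[D]$.

A \emph{star} is a subgraph isomorphic to $K_1$, $K_2$, the three-vertex path $P_3$, or the \emph{claw} $K_{1,3}$. The last two are \emph{large}. A \emph{factor} of $Z$ is a partition of $Z$ into copies of $P_3$; the empty set has a factor. A \emph{claw factor} is a partition into copies of $P_3$ and exactly one claw. For $u,v\in Z$, the graph $Z^u$ is $Z$ with a new pendant vertex at $u$. The graph $Z^{u,v}$ is $Z$ with two new pendant vertices, at $u$ and at $v$, where $u=v$ is allowed.

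The \emph{excess} of a graph $H$ is $\ex(H)=3\gamma(H)-|V(H)|$.

\section{Statement of the main theorem}

Let $\gs(G)$ be the least size of a set that dominates all cubic vertices of $G$. The vertices of smaller degree behave like the marked vertices of~\cite{DH}: they may be chosen, but need not be dominated. Theorem~\ref{t:cubic} is a special case of the following result.

\begin{theorem}\label{t:main}
Every bipartite subcubic graph $G$ of order $n$ satisfies $\gs(G)\le\frac13n$.
\end{theorem}

In Section~\ref{s:stars} we describe what can prevent a subcubic graph from being partitioned into large stars. In Section~\ref{s:proof} we use this description to show that a smallest counterexample to Theorem~\ref{t:main} is cubic and has no $4$-cycle. Two results are used without proof, namely Theorem~\ref{t:CSZ} and Theorem~\ref{t:MU} below.

The blossoms, alternating trees and ears of Section~\ref{s:stars} are modeled on those of matching theory, due to Edmonds~\cite{Ed} and Lov\'asz~\cite{Lo}. Arguments with lengths of paths and chords modulo~$3$ go back to Reed~\cite{Re} and to Cropper, Greenwell, Hilton and Kostochka~\cite{CGHK}. Lu and Wu~\cite{LW} combined matchings with Boolean formulas, in a different way, to bound the paired domination number of cubic bipartite graphs.

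\section{Star partitions}\label{s:stars}

\subsection{Blossoms}

In this subsection the graph is arbitrary. A \emph{blossom} is either a single vertex, or the union of $3k+1\ge4$ disjoint blossoms $B_0,\dots,B_{3k}$, its \emph{parts}, such that cyclically consecutive parts are joined by an edge. A blossom is connected and has order $\equiv1$. A nontrivial blossom has minimum degree at least~$2$.

\begin{lemma}\label{l:blossom}
If $B$ is a blossom and $u,v\in B$, then $B-u$ and $B^{u,v}$ have factors.
\end{lemma}

\begin{proof}
This is clear for a single vertex. If $B$ is a cycle of order $3k+1$, then $B-u$ has a factor, and hence so does $B^{u,u}$. For $u\ne v$, the two arcs between $u$ and $v$ have interiors of orders congruent to $1,1$ or to $0,2$. Let each of $u,v$ be the center of a path containing its pendant vertex and one neighbor on the cycle. Take these neighbors from different arcs in the first case, and both from the second arc in the other. What remains consists of paths of order $\equiv0$.

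In general we use induction. Contract the parts, take the required factor for the resulting cycle, and lift it. To lift a path with center $C$ and ends $C',C''$, choose $c'\in C'$ and $c''\in C''$ with neighbors in $C$, and take factors of $C'-c'$, $C''-c''$ and $C+c'+c''$. For $B-u$ with $u\in B_i$, we also take a factor of $B_i-u$.
\end{proof}

The same lifting applies to a claw whose center is an uncontracted vertex.

A blossom is \emph{rigid} if it has no claw factor. An \emph{ear} of a set $Z$ is a path of order $3j\ge3$, disjoint from $Z$, each of whose ends has a neighbor in $Z$. Adding an ear to a blossom gives a blossom. A set is \emph{built from} $Z$ if it arises from $Z$ by successively adding ears. For distinct vertices $r,b$ of a blossom $B$, we say that $r$ \emph{feeds} $b$ if $(B-r)^b$ has a claw factor. In that case $B-r$ is dominated by $(|B|-1)/3$ of its vertices, one of which is $b$.

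\begin{lemma}\label{l:ears}
Let $B$ be a rigid blossom and $r\in B$.
\begin{itemize}
\item[(a)] $B$ is built from $r$.
\item[(b)] For each $b\in B$, either $r$ feeds $b$, or $B$ is built from an $r$--$b$ path of order $\equiv1$.
\end{itemize}
\end{lemma}

\begin{proof}
We first deduce (b) from (a), by induction on the number of ears. The case $B=\{r\}$ is trivial. Let $x_1\dots x_{3j}$ be the last ear, added to $B'$. Both alternatives survive the addition of an ear, so let $b=x_i$. If $i\equiv2$, then $b$ is a center in the factor of the ear, and $r$ feeds $b$. Otherwise we may assume by symmetry that $i\equiv0$. Let $u\in B'$ be adjacent to $x_1$. If $r$ feeds $u$ in $B'$, then $B'-r+x_1$ has a claw factor and $\{x_2,\dots,x_{3j}\}^b$ has a factor, so $r$ feeds $b$. If not, extend the $r$--$u$ path by $x_1\dots x_i$. The rest of the last ear is empty or is again an ear.

We prove (a) by induction on $|B|$. Let $B$ have parts $B_0,\dots,B_{3k}$ with $r\in B_0$. Each part is rigid, since the union of the others has a factor. Choose edges $v_iu_{i+1}$ with $u_i,v_i\in B_i$, the indices being cyclic. Suppose that $u_i$ feeds $v_i$ in $B_i$. The factor of $B-u_{i+1}$ constructed in Lemma~\ref{l:blossom} contains a factor of $B_i-u_i$. Replacing the latter by a claw factor of $B_i-u_i+u_{i+1}$ contradicts the rigidity of $B$. So by (b), each $B_i$ is built from a $u_i$--$v_i$ path of order $\equiv1$. The paths with $i\ge1$ together form an ear of $B_0$. Build $B_0$ from $r$, add this ear, and then complete the other parts.
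\end{proof}

\subsection{Alternating trees and regions}

For the rest of this section the graph is subcubic. A \emph{pair} is a set of two adjacent vertices. An \emph{alternating tree} is a set $R$ partitioned into blossoms and pairs, with the following property: one can choose an edge from each vertex of each pair to a blossom so that the chosen edges form a spanning tree once the blossoms and pairs are contracted. If this tree is a path, then $R$ is a \emph{chain}. The vertices in the blossoms are \emph{inner}. A \emph{leak} of $R$ is an edge from an inner vertex to a vertex outside $R$.

\begin{lemma}\label{l:tree}
Let $R$ be an alternating tree with inner vertices $u,v$, and let $L\subseteq R$ be the chain from the blossom of $u$ to that of $v$. Then $R-u$, $R-L$ and $R^{u,v}$ have factors. Moreover, each vertex of a pair is a center in a factor of $R-w$ for some inner vertex $w$.
\end{lemma}

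\begin{proof}
If a vertex $z$ of a pair has a neighbor in a blossom, then the union of the pair and the blossom has a factor in which $z$ is a center. Root the tree at the blossom of $u$, and match each pair with its child. This gives factors of $R-u$ and $R-L$, and a suitable choice of root gives the last assertion. Finally, $L^{u,v}$ splits into blossoms with two attached vertices each, so it has a factor by Lemma~\ref{l:blossom}.
\end{proof}

\emph{Regions} are alternating trees defined recursively as follows. A rigid blossom is a region. Suppose that $R$ is the disjoint union of regions $R_1,R_2$ and a pair $\{z_1,z_2\}$, and that each $R_i$ leaks to $z_i$ and to no other vertex of $R$. Then $R$ is a region, with \emph{halves} $(R_1,z_1)$ and $(R_2,z_2)$. A \emph{branch} $(R,z)$ consists of a region $R$ and a vertex $z$ that receives one or two leaks of $R$. Every half is a branch.

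We obtain regions from a theorem of Davydov, Davydova and Kleine B\"uning. A formula in conjunctive normal form is \emph{minimally unsatisfiable} if it is unsatisfiable but becomes satisfiable when any clause is removed.

\begin{theorem}[\cite{DDK}; see also \cite{HS}]\label{t:MU}
Let $F$ be a minimally unsatisfiable formula with $k\ge1$ variables and $k+1$ clauses. Then its clauses can be split into sets $F_1,F_2$ that share exactly one variable, and this variable occurs only positively in $F_1$ and only negatively in $F_2$. Deleting its occurrences turns each $F_i$ into a minimally unsatisfiable formula with one more clause than variables.
\end{theorem}

Let $x\in Z$, and let $\F$ be a factor of $Z-x$. An \emph{$\F$-tree} is an alternating tree that consists of $x$ and some paths of $\F$, and in which $x$ is inner. For example, $\{x\}$ is an $\F$-tree.

\begin{lemma}\label{l:search}
For every $\F$-tree $R_0$, one of the following holds.
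\begin{itemize}
\item[(a)] Some $\F$-tree $R\supseteq R_0$, in which the inner vertices of $R_0$ are still inner, is a region with no leak to $Z$.
\item[(b)] $Z$ contains a chain with consecutive blossoms $C_0,\dots,C_k$, where $x\in C_0$, whose complement in $Z$ has a factor. The blossoms $C_0,\dots,C_{k-1}$ are rigid. The blossom $C_k$ is not rigid, or is adjacent to the center of a path of that factor.
\end{itemize}
In case (b), $Z$ has a claw factor.
\end{lemma}

\begin{proof}
For the last assertion, match each pair of the chain with the blossom before it.

Start with $R=R_0$, and apply two operations for as long as possible. If $R$ leaks to an end $a$ of a path $abc$ of $\F$, add the pair $\{a,b\}$ and the blossom $\{c\}$. If two blossoms of $R$ are adjacent, turn the chain between them into a single blossom. If the final tree has a non-rigid blossom, or leaks to the center of a path of $\F$, then (b) holds by Lemma~\ref{l:tree}. So assume that neither happens. Then $R$ has no leak to $Z$.

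Regard each pair as a variable and its two vertices as the two literals. Regard each blossom as the clause formed by the literals adjacent to it. There is one more clause than there are variables. Rooting the tree at any blossom shows that all other clauses can be satisfied together. If the formula is unsatisfiable, then repeated use of Theorem~\ref{t:MU} shows that $R$ is a region, and (a) holds.

Otherwise fix a satisfying assignment, and root the tree at the blossom $C_0$ containing $x$. Each pair now has an upper and a lower vertex. Having reached $C_m$, choose a true literal $z$ adjacent to it. If $z$ is the upper vertex of a pair not yet visited, call this pair $\pi_{m+1}$ and move to its child $C_{m+1}$. Otherwise stop. The visited blossoms and pairs form a chain. Match every unvisited pair with its child.

If the last literal $z$ is the lower vertex of an unvisited pair, then (b) holds. Otherwise $z$ is the upper vertex of some $\pi_i$ with $i\le m$. Match $\pi_i$ with $C_m$ through $z$, and match $\pi_j$ with $C_{j-1}$ for $i<j\le m$. Now (b) holds for the chain that ends at $C_{i-1}$.
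\end{proof}

\begin{lemma}\label{l:branch}
Let $R$ be a region and $A$ a nonempty set of its inner vertices. One of the following holds.
\begin{itemize}
\item[(a)] For each $w\in R$ there is $a\in A$ such that $R^{w,a}$ has a factor.
\item[(b)] Some half $(R',z)$ occurring in the construction of $R$ is disjoint from $A$ and leaks to no vertex of $R$ except $z$, and $(R-R'-z)^a$ has a factor for some $a\in A$.
\end{itemize}
\end{lemma}

\begin{proof}
A blossom satisfies (a). Let $R$ have halves $(R_1,z_1)$ and $(R_2,z_2)$. If $A$ misses one of them, that half satisfies (b) by Lemma~\ref{l:tree}. So assume that $A$ meets both.

Apply induction to $R_1$, with the set consisting of $A\cap R_1$ and the inner neighbors of $z_1$. Each factor obtained uses a pendant vertex at some member $a$ of this set. If $a\in A$, extend it by a factor of $R_2+z_1+z_2$. Otherwise let $z_1$ play the role of the pendant vertex, and extend by a factor of $(R_2+z_2)^{a'}$ with $a'\in A\cap R_2$. Treat $R_2$ likewise. We obtain (b), or else the assertion of (a) for all $w\in R_1\cup R_2$. For $w=z_1$, let $u$ be an inner neighbor of $z_1$. Use the path formed by the pendant vertex, $z_1$ and $u$, together with factors of $R_1-u$ and $(R_2+z_2)^{a'}$. The case $w=z_2$ is symmetric.
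\end{proof}

\subsection{Nests and the structure theorem}

A nonempty set $W$ is a \emph{nest} if $W^w$ has a factor for every $w\in W$. Equivalently, for each $w\in W$ there is a partition of $W$ into copies of $P_3$ and one $K_2$ containing $w$.

\begin{lemma}\label{l:nest}
Suppose that $Z$ has a partition into copies of $P_3$ and one $K_2$, but none into copies of $P_3$ and two claws. Then $Z$ contains a nest $W$ such that $Z-W$ has a factor and one of the following holds: no edge joins $W$ to $Z-W$; or $W=R+y$ for a branch $(R,y)$ with no leak to $Z-W$.
\end{lemma}

\begin{proof}
Call a branch $(R,y)$ in $Z$ a \emph{trap} if it has no leak to $Z-R-y$ and this set has a factor. Suppose that a trap exists, and choose one with $R$ smallest. Apply Lemma~\ref{l:branch} with $A$ the set of inner neighbors of $y$. Alternative (b) would give a smaller trap, so $(R+y)^w$ has a factor for all $w\in R$. It also has one for $w=y$, since $R-a$ has a factor for $a\in A$. Thus $R+y$ is the required nest.

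Assume now that there is no trap. Choose a largest nest $W\subseteq Z$ such that $Z-W$ has a factor; the given $K_2$ is a candidate. Suppose that some $u\in W$ has a neighbor in $Z-W$. We shall find a larger candidate. Fix a neighbor $v\in W$ of $u$ such that $W-u-v$ has a factor, and apply Lemma~\ref{l:search} to $Z-W+u$ with $R_0=\{u\}$.

\smallskip
\emph{Case 1. We obtain a region $R$.} Here $R\ne\{u\}$. Suppose that an inner vertex $a\ne u$ has a neighbor in $W-u$, and let $L$ be the chain from the blossom of $u$ to that of $a$. The complement of $W\cup L$ has a factor, and we check that $W\cup L$ is a nest. For $w\in W$, use factors of $W^w$ and $L-u$. For an inner vertex $w$ of $L$, use factors of $(L+v)^w$ and $W-u-v$. If $w$ lies in a pair of $L$, this pair and the pendant vertex form a $P_3$. The rest of $L$ consists of chains $L_1\ni u$ and $L_2\ni a$, and we use factors of $L_1-u$, $L_2-a$ and $W+a$.

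If there is no such vertex $a$, apply Lemma~\ref{l:branch} with $A=\{u\}$, letting $v$ be the pendant vertex at $u$. Alternative (b) would give a trap. Hence (a) holds, and $W\cup R$ is a larger candidate.

\smallskip
\emph{Case 2. We obtain a chain $C_0,\dots,C_k$.} Let the chain enter $C_i$ at $a_i$ and exit it at $e_i$, where $a_0=u$. If $C_k$ is not rigid, put $K=C_k$ and $y=a_k$. Otherwise let $y=e_k$ be a vertex of $C_k$ adjacent to the center of a path of the given factor, and let $K$ be the claw formed by $y$ and this path.

Suppose that $e_i$ feeds $a_i$ in some rigid $C_i$. Let $c$ be the vertex before $a_i$ on the chain, or $c=v$ if $i=0$. Then $C_i-e_i+c$ has a claw factor. So does the union of $e_i$, the part of the chain after $C_i$, and $K$. If $i>0$, the part of the chain before $c$, together with $v$, has a factor by Lemma~\ref{l:tree}. We obtain a partition of $Z$ into copies of $P_3$ and two claws, a contradiction.

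By Lemma~\ref{l:ears}, each rigid $C_i$ therefore contains an $a_i$--$e_i$ path of order $\equiv1$ whose complement in $C_i$ has a factor. Joining these paths gives a path $x_0x_1\dots x_{3m}$ from $u$ to $y$. It meets $W$ only in $u$ and $K$ only in $y$, and the vertices of $Z$ outside $W$, $K$ and this path have a factor. Let $\F$ be the factor of $Z-K-v$ consisting of this factor, a factor of $W-u-v$, and the paths $x_{3i}x_{3i+1}x_{3i+2}$ for $0\le i<m$.

The path $vx_0\dots x_{3m-1}$ is an $\F$-tree whose last vertex is inner. Since $K$ has a claw factor, $Z-K$ has none. So Lemma~\ref{l:search} extends this tree to a region $R$ with no leak to $Z-K$. Let $A\ne\emptyset$ be the set of inner vertices of $R$ with a neighbor in $K$. For each such neighbor $y'$, the set $K-y'$ has a factor, because the center of a claw has no further edges. Alternative (b) of Lemma~\ref{l:branch} would thus give a trap. Hence $(R\cup K)^w$ has a factor for all $w\in R$.

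The same holds for $w\in K$. If $K=C_k$, use factors of $R-a$ and $(K+a)^w$ for some $a\in A$. If $K$ is the claw, then $R$ leaks to a second leaf $y'$, since otherwise $(R,y)$ is a trap. For $w\in\{y,y'\}$, use factors of $K-w$ and $(R+w)^w$. For the other two vertices $w$, use factors of $R+y+y'$ and $(K-y-y')^w$.

Put $W'=W\cup R\cup K$. The sets $Z-W'$ and $W'-(R\cup K)$ are unions of paths of $\F$. The set $W'-W$ has a factor too, as it consists of the path $x_1\dots x_{3m}$, the set $K-y$ and paths of $\F$. Hence $W'$ is a larger candidate.
\end{proof}

A partition of a graph into stars is \emph{optimal} if it has the most large stars; subject to that, the fewest stars; and subject to that, the fewest claws.

\begin{theorem}\label{t:structure}
Every subcubic graph $H$ contains pairwise disjoint nests $W_1,\dots,W_p$ and regions $R_1,\dots,R_q$ with the following properties.
\begin{itemize}
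\item[(a)] $\ex(H)\le p+2q$.
\item[(b)] No $R_j$ has a leak in $H$.
\item[(c)] For each $i$, either no edge of $H$ leaves $W_i$, or $W_i=R+y$ for a branch $(R,y)$ that leaks only to $y$.
\item[(d)] Each vertex of a nest $W_i$ lies in a $K_2$ of some optimal partition. Each inner vertex of a region $R_j$ is a $K_1$ of some optimal partition.
\end{itemize}
\end{theorem}

\begin{proof}
Take an optimal partition, with $p$ copies of $K_2$ and $q$ copies of $K_1$. Choosing a center in every star gives (a).

Treat the copies of $K_2$ in turn. Let $Z$ be the union of the current $K_2$ and all copies of $P_3$ outside the nests already found. By optimality, Lemma~\ref{l:nest} applies to $Z$ and gives a nest $W$. Repartition $Z$ so that $W$ is a union of stars; the partition remains optimal. No vertex $w\notin Z$ is adjacent to $W$. Indeed, $w$ would lie in a $K_1$, a $K_2$ or an earlier nest, or be a leaf of a claw. It could then be removed from there without losing a large star, and a factor of $W+w$ would gain one. This proves (c).

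Now treat the copies of $K_1$ in turn. Let $Z$ be the union of the current $K_1$ and all copies of $P_3$ outside the nests and the regions already found. By optimality $Z$ has no claw factor, so Lemma~\ref{l:search} gives a region $R$ with no leak to $Z$. By Lemma~\ref{l:tree}, the $K_1$ of any region can be moved to any of its inner vertices. Consider a leak of $R$.
\begin{itemize}
\item A leak to a nest would give more large stars.
\item A leak to another $K_1$, or to an inner vertex of an earlier region, would merge two copies of $K_1$ into a $K_2$.
\item A leak to a pair of an earlier region would turn a $K_1$ and a $P_3$ into a claw, by the last assertion of Lemma~\ref{l:tree}.
\item A leak to a leaf of a claw would turn a $K_1$ and a claw into a $K_2$ and a $P_3$.
\end{itemize}
Each of these contradicts optimality, which proves (b). Property (d) holds by construction.
\end{proof}

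\section{Proof of the main theorem}\label{s:proof}

Suppose that Theorem~\ref{t:main} is false. Let $G$ be a counterexample of least order $n$, with partite sets $X$ and $Y$. Then $G$ is connected. Counting edges from both partite sets gives the following.

\begin{fact}\label{f:mod}
For any set of cubic vertices, the numbers of leaving edges that start in $X$ and in $Y$ are congruent modulo~$3$.
\end{fact}

Leaks are always counted in $G$. A \emph{port} of a nontrivial blossom is a vertex with a neighbor outside it; each port has only one such neighbor. In a copy of $K_{2,3}$, the two vertices on the smaller side are \emph{twins} and the other three are \emph{terminals}.

\subsection{Triads and lanterns}

A \emph{triad} is a set $S$ of $3h+2\ge5$ cubic vertices that is left by exactly three edges $a_0p_0$, $a_1p_1$, $a_2p_2$. We require that these edges be disjoint, that $a_0,a_1,a_2\in S$ lie in one partite set, and that the following hold.
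\begin{itemize}
\item[(T1)] For each $i$, the set $S$ is dominated by $h+1$ of its vertices, including $a_i$.
\item[(T2)] For $\{i,j\}=\{1,2\}$, the set $S-a_0-a_j$ is dominated by $h$ vertices of $S$, including $a_i$.
\end{itemize}
A $K_{2,3}$ whose terminals have three distinct outside neighbors is a triad, however its terminals are numbered.

\begin{claim}\label{c:reduce}
Let $S$ be a triad with $p_0$ cubic. If $p_0$ and $p_1$ have exactly one common neighbor $s$, then $s$ is adjacent to $p_2$.
\end{claim}

\begin{proof}
Suppose not, and let $y$ be the third neighbor of $p_0$. Delete $S+p_0$, and add the edges $p_2s$ and $p_1y$. The new graph $G'$ is simple and bipartite, it has order $n-3(h+1)$, and its vertices keep their degrees. Let $D$ be a set of size $\gs(G')$ that dominates the cubic vertices of $G'$. Call a vertex \emph{missed} if $D$ dominates it in $G'$ but not in $G$. Only $s,y,p_1,p_2$ can be missed. We add $h+1$ vertices to $D$ so as to dominate $S+p_0$ and all missed vertices.

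If $s$ is missed, then $p_2\in D$; add $p_0$ and the set of (T2) containing $a_1$. Otherwise, if $y$ is missed, then $p_1\in D$; add $p_0$ and the set of (T2) containing $a_2$. Now assume that neither $s$ nor $y$ is missed. If $p_2$ is missed, then $s\in D$ dominates $p_0$ and $p_1$; add the set of (T1) containing $a_2$. If only $p_1$ is missed, then $y\in D$ dominates $p_0$; use (T1) with $a_1$. If nothing is missed, use (T1) with $a_0$. In every case $\gs(G)\le n/3$, a contradiction.
\end{proof}

A \emph{lantern} consists of nine cubic vertices: a $K_{2,3}$ with twins $t,t'$ and terminals $a,b,c$, a $4$-cycle $xuvw$, and the edges $ax$ and $bv$. We call $x,v$ its \emph{handles} and $c$ its \emph{tip}. The third neighbor $c'$ of the tip lies outside the lantern.

\begin{claim}\label{c:lantern}
Suppose that $Z$ contains a lantern but not $c'$. If $Z$ has a partition into large stars, then $Z+c'$ has a partition into the same number of large stars.
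\end{claim}

\begin{proof}
If $c$ is a center, its leaves are $t$ and $t'$. Then $a,b$ are leaves of $x,v$, whose other leaves are $u,w$. If $c$ is not a center, we may assume by symmetry that $btc$ is a star, and this forces the star $t'ax$. Then either $uvw$ is a star, or, again by symmetry, $vuu'$ is a star with $u'$ outside the lantern and $w$ is a leaf of an outside center.

So three stars cover either the lantern, or the lantern with $w$ replaced by $u'$. In the first case replace them by $uxa$, $wvb$ and the claw centered at $c$. In the second, replace them by $atb$, $t'cc'$ and the claw centered at $u$.
\end{proof}

In particular, the tip of a lantern inside a rigid blossom $B$ is a port of $B$. Otherwise a factor of $B-c'$ would give a claw factor of $B$.

\subsection{The ports of a rigid blossom}

The next claim also holds with $X$ and $Y$ exchanged.

\begin{claim}\label{c:key}
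Let $B$ be a nontrivial rigid blossom of cubic vertices, and let $r\in B\cap Y$. If $B$ contains no lantern with both handles in $Y-r$, then $r$ feeds a port of $B$ that lies in $Y$.
\end{claim}

\begin{proof}
We prove a more general statement. Let $r\in B'\subseteq B$. A \emph{link} is a $K_{2,3}$ in $B'$ whose twins lie in $Y-r$, and in which exactly two terminals have their third neighbor in $B'$. To \emph{contract} it is to delete it and identify these two neighbors. Let $J$ be a simple graph obtained from $B'$ by contracting some links, each time identifying two distinct vertices and merging parallel edges.

The vertices of $J$ in $X$ are vertices of $G$. Each other vertex of $J$ is a \emph{bag} of $k+1$ vertices of $Y$ joined by $k\ge0$ links. We write $r$ also for the bag containing $r$. A bag is \emph{open} if one of its vertices has a neighbor outside $B'$. We show by induction on $|J|$:
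\begin{quote}
If $|J|>1$, and $J$ is built from $r$ and has no claw factor, then $r$ feeds an open bag in $J$.
\end{quote}
The claim is the case $J=B$, which is built from $r$ by Lemma~\ref{l:ears}.

A bag with $k$ links that is not open sends $k+3$ edges of $G$ to vertices of $J$. Each of these vertices has at least two neighbors in $J$, so it receives at most two of the edges. If the bag had only two neighbors in $J$, then $k=1$ and its two vertices would be the handles of a lantern. Hence \emph{every bag other than $r$ that is not open has at least three neighbors in $J$}.

Build $J$ from $r$ so that the last ear $P=x_1\dots x_{3j}$ is as short as possible, and put $J_0=J-P$. Then $J_0$ has no claw factor. Regard $J_0$ as a single vertex $x_0$, so that $x_0x_1\dots x_{3j}$ is a cycle. A \emph{chord} is an edge between two nonconsecutive vertices of $P$. The following statements hold for every shortest last ear, read in either direction.
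\begin{itemize}
\item[(i)] \emph{No $x_i$ with $1<i<3j$ has a neighbor in $J_0$.} If $i\equiv2$, such a neighbor would be the third leaf of a claw in a claw factor of $J$. Otherwise $P$ would split into two shorter ears.
\item[(ii)] \emph{Every chord $x_sx_t$ has $s\equiv t$.} Let $s<t$. If $t-s\equiv2$, then $x_t$ is a center in the factor of the cycle minus $x_s$, which gives a claw factor. If $t-s\equiv1$, then $x_{s+1}\dots x_{t-1}$ can be added as a shorter last ear.
\item[(iii)] \emph{If $x_sx_t$ is a chord with $s<t$, there is no chord $x_{t-1}x_m$ with $m>t$.} Otherwise take the claw with center $x_s$ and leaves $x_{s-1},x_{s+1},x_t$, and the path $x_{t-1}x_mx_{m-1}$. By (ii), the rest of the cycle consists of paths of order $\equiv0$, and we obtain a claw factor.
\item[(iv)] \emph{If $x_sx_t$ and $x_{s+1}x_m$ are chords with $s<t<m$, then $m=t+1$.} Indeed, the path $x_1\dots x_sx_tx_{t-1}\dots x_{s+1}x_m\dots x_{3j}$ is an ear, and $x_{t+1}\dots x_{m-1}$ would be a shorter last ear.
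\end{itemize}

Suppose that five consecutive vertices of $P$ form a link whose middle vertex is the terminal with no third neighbor. Let $a,b$ be the other terminals, and $y,y'$ their third neighbors in $J$. Contract the link, and let $z$ be the new bag. The ear loses six vertices, so the resulting graph $J'$ is built from $r$. Also $|J'|>1$, as otherwise an end of $P$ in $Y$ would be adjacent to $r$.

Claw factors lift from $J'$ to $J$. If the edges used at $z$ all come from $y$, say, add a factor of the link together with $y'$. Otherwise $z$ is a center; split its star between $y$ and $y'$, give them $a$ and $b$ as further leaves, and add the path formed by the rest of the link. The same lifting works after deleting $r$ and adding a pendant vertex. If that vertex is attached at an open bag $z$, we attach it at an open one of $y,y'$. So the statement follows by induction. From now on assume that $P$ contains no such link.
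\begin{itemize}
\item[(v)] \emph{If $x_2x_l$ is a chord, then one of $x_2,\dots,x_l$ is an open bag.}
\end{itemize}
Suppose not. Since $l<3j$ by (ii), every bag among these vertices has a chord, by (i). Choose a chord $x_sx_t$ with $2\le s<t\le l$ and $t-s$ least. As $t-s$ is odd, we may reverse $P$ if necessary so that $x_{s+1}$ is a bag. By minimality, (iii) and (iv), its only chord goes to $x_{t+1}$. Reversing the segment $x_{s+1}\dots x_t$ then gives another shortest last ear $P^*$.

If $t>s+3$, the bag $x_{s+3}$ has a chord, whose other end lies outside $x_s\dots x_t$. In $P^*$ that end keeps its index, while $x_{s+3}$ has index $t-2\not\equiv s+3$. This contradicts (ii). Hence $t=s+3$. By (iii) and (iv) for $P^*$, the only neighbors of $x_{s+3}$ are $x_s,x_{s+2},x_{s+4}$, as is the case for $x_{s+1}$. By (iii), applied to the chords $x_sx_{s+3}$ and $x_{s+1}x_{s+4}$, the vertex $x_{s+2}$ has no chord.

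Each of $x_s,x_{s+4}$ has three neighbors in $J$, so it receives just one edge of $G$ from each of the bags $x_{s+1},x_{s+3}$. If one of these bags contains a link, it therefore consists of two vertices whose only common neighbor is $x_{s+2}$. The third neighbor of $x_{s+2}$ lies in $B'$, whereas the third outside neighbor of that link does not. This contradicts Claim~\ref{c:reduce}. So both bags are single vertices, and $x_s,\dots,x_{s+4}$ form a link of the excluded kind. This proves (v).

If both ends of $P$ are bags, then $|J_0|>1$, and by (i) the removal of $P$ opens no new bag. So induction on $J_0$ gives the statement. Assume then that $x_1\in X$. Since $r$ feeds every $x_i$ with $i\equiv2$, we may assume that none of these is an open bag. Each bag among $x_2,x_5,\dots,x_{3j-1}$ then has a chord to a vertex of $X$ in this list. Such a vertex has at most one chord, and the list alternates, starting with a bag. Hence $x_{3j-1}\in X$ and $x_{3j}$ is a bag, so $|J_0|>1$.

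By induction, $r$ feeds a bag $b$ of $J_0$ that is open after the removal of $P$. If $b$ is open in $J$, we are done. Otherwise $b$ is adjacent to $x_1$, so $J_0-r+x_1$ has a claw factor. Let $x_2x_l$ be a chord, and let $x_i$ be an open bag given by (v). The cycle $x_2\dots x_l$ is a blossom. With $x_{l+1}$ and a pendant vertex at $x_i$ added, it has a factor. So does the path $x_{l+2}\dots x_{3j}$. Thus $r$ feeds $x_i$.
\end{proof}

\begin{claim}\label{c:two}
If $B$ is a rigid blossom of cubic vertices and $z$ is any vertex, then at least two edges leaving $B$ do not end at $z$.
\end{claim}

\begin{proof}
Suppose not. Then $B$ is nontrivial. By Fact~\ref{f:mod} and symmetry, its numbers of ports in $X$ and $Y$ are $(0,0)$, $(3,0)$ or $(1,1)$. In the last case, apply Claim~\ref{c:key} with each port as $r$. In the other cases, apply it once to find a lantern, and again with a handle of this lantern as $r$. Either way $B$ contains two lanterns with distinct tips $c_1,c_2$, and both tips are ports. We use subscripts $1,2$ for the vertices of these lanterns. Let $T_i$ be their copies of $K_{2,3}$, and put $S_i=T_i+x_i+v_i$. Note that $\{x_i,b_i\}$ dominates the $i$th lantern except for its tip.

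No edge leaving $T_i$ lies on a $4$-cycle in $B$, since the terminals have no common neighbor in $B-T_i$. So $T_1$ and $T_2$ are disjoint. Suppose that $S_1$ and $S_2$ meet. Then, up to symmetry, $T_2$ meets the $4$-cycle of the first lantern. This forces $u_1,w_1$ to be the twins of $T_2$, and so $B=T_1\cup T_2$. Now $\{x_1,b_1,c_1',c_2'\}$ dominates the twelve vertices of $B+c_1'+c_2'$ and all their neighbors. Applying minimality to the rest of $G$ gives a contradiction.

Hence $S_1$ and $S_2$ are disjoint. Put $U=S_1\cup S_2\cup\{c_1',c_2'\}$. The set $\{x_1,b_1,c_1',x_2,b_2,c_2'\}$ dominates $N[U]$. If $c_1'=c_2'$, then $\gs(G)\le5+(n-15)/3$. Otherwise every edge leaving $B$ ends at $c_1'$ or $c_2'$. Then $B-S_1-S_2$ is a union of components of $G-U$, and its order is $|B|-14\equiv2$. Minimality gives
\[
\gs(G)\le 6+\frac{|B|-16}3+\frac{n-|B|-2}3=\frac n3 .
\]
Both cases are contradictory.
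\end{proof}

The \emph{width} of a branch $(R,z)$ is the number of leaks of $R$ that do not end at $z$. If a region has two halves, its number of leaks is the sum of their widths. Induction from Claim~\ref{c:two} gives the following.

\begin{fact}\label{f:width}
Let $R$ be a region whose inner vertices are cubic. If $R$ is not a blossom, it has at least four leaks. Every branch $(R,z)$ has width at least~$2$, and there is no vertex at which all leaks of $R$ end.
\end{fact}

\subsection{The graph $G$ is cubic and $3$-edge-connected}

\begin{claim}\label{c:cubic}
The graph $G$ is cubic, $n\equiv2$, and $G$ contains no lantern.
\end{claim}

\begin{proof}
Form $\hat G$ by joining each vertex of degree less than~$3$ to the center of a new $P_3$, which we call a \emph{cherry}. A dominating set of $\hat G$ meets every cherry, and its vertices in $G$ dominate the cubic vertices of $G$. So $\ex(\hat G)\ge1$. Apply Theorem~\ref{t:structure} to $\hat G$.

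In an optimal partition, each cherry lies in a single star. Otherwise one of its ends is a $K_1$, and we improve the partition by adding this end to the star of the other end, or by making the cherry a star. By (d), no nest $W_i$ meets a cherry. For the same reason, no inner vertex of a region $R_j$ lies in a cherry, and by optimality none is adjacent to one. Thus the inner vertices of all regions in (b) and (c) are cubic vertices of $G$, and Fact~\ref{f:width} shows that there are no such regions. By (a), there is a nest that no edge leaves. This nest is all of $\hat G$. Hence there are no cherries, $G$ is cubic, and $G$ is a nest. In particular $n\equiv2$.

Suppose that $G$ contains a lantern. As $G$ is a nest, $G-c'-x$ has a factor for some vertex $x$. By Lemma~\ref{l:search} and Fact~\ref{f:width}, the graph $G-c'$ has a claw factor. Claim~\ref{c:lantern} now gives $\gamma(G)\le(n-2)/3$, a contradiction.
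\end{proof}

By Claims~\ref{c:key} and~\ref{c:cubic}, a nontrivial rigid blossom has at least two ports in each partite set. By Fact~\ref{f:mod}, it has either four ports or at least six. We call it a \emph{quad} if it has four. In a quad, the two ports in each partite set feed each other.

For a proper induced subgraph $H$ of $G$, let $d(H)$ be the number of edges of $G$ leaving $H$. If $D$ dominates a nonempty set $U$, we say that $U$ has \emph{gain} $|U|-3|D|$. Since $\ex(G)\ge1$, we have the following.

\begin{fact}\label{f:gain}
If $U$ has gain $g$, then $\ex(G-U)\ge g+1$.
\end{fact}

\begin{claim}\label{c:half}
If a proper induced subgraph $H$ has no isolated vertex, then $2\ex(H)\le d(H)$.
\end{claim}

\begin{proof}
Apply Theorem~\ref{t:structure} to $H$. By Fact~\ref{f:mod}, the graph $G$ has no bridge. With Fact~\ref{f:width}, this shows that at least two edges leaving $H$ start in each $W_i$. At least four start in each $R_j$.
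\end{proof}

\begin{claim}\label{c:conn}
The graph $G$ is $3$-edge-connected.
\end{claim}

\begin{proof}
Suppose that a cut of at most three edges has two sides of orders $\equiv1$, both greater than~$1$. Neither side has an isolated vertex. By Claim~\ref{c:half}, each side has excess at most~$1$, and hence at most $-1$ by its order. This contradicts $\ex(G)\ge1$.

Now consider a cut of two edges. These edges are disjoint, as $G$ has no bridge. Since $n\equiv2$, the sides must have orders $\equiv0$ and $\equiv2$. Moving an end of a cut edge from the second side to the first gives a cut of the kind just excluded.
\end{proof}

Let $N$ be a quad, and let $z\notin N$ be adjacent to two of its ports. Then $N+z$ is a triad with $a_0=z$. Indeed, its three leaving edges are disjoint by Claim~\ref{c:conn} and $n\equiv2$. Property (T1) follows from Lemma~\ref{l:blossom}, and (T2) holds because $a_1$ and $a_2$ feed each other. In particular, every $K_{2,3}$ in $G$ is a triad.

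\subsection{A sharper bound on the excess}

\begin{claim}\label{c:common}
In every triad, $p_0$ has no common neighbor with $p_1$ or with $p_2$.
\end{claim}

\begin{proof}
By symmetry, suppose that $p_0$ and $p_1$ have a common neighbor $s$. Let $y$ and $y'$ be their respective third neighbors. If $y=y'$, put $U=(S-a_2)\cup\{p_0,p_1,s,y\}$. This set is dominated by $p_0$ and the set of (T2) containing $a_1$. If $y\ne y'$, then $s$ is adjacent to $p_2$ by Claim~\ref{c:reduce}; put $U=S\cup\{p_0,p_1,p_2,s,y,y'\}$. This set is dominated by $p_0$, $p_1$ and the set of (T2) containing $a_2$.

In both cases $U$ has gain~$2$, at most five edges leave it, and $G-U$ has no isolated vertex. This contradicts Fact~\ref{f:gain} and Claim~\ref{c:half}.
\end{proof}

\begin{claim}\label{c:thin}
If a branch $(R,z)$ has width $2$, then $R$ is a single vertex, or $R+z$ is a triad with $a_0=z$. In both cases the two leaks not ending at $z$ start in the same partite set.
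\end{claim}

\begin{proof}
If $R$ is a nontrivial blossom, then it is a quad with two leaks to $z$, and we are done. Suppose that $R$ has halves $(R_1,z_1)$ and $(R_2,z_2)$. Both have width~$2$, and $z$ receives two leaks. By induction, the two leaks of $R$ that start in $R_i$ have different outer ends, so $z$ receives one leak from each half. These two leaks start in the same partite set, while $z_1$ and $z_2$ lie in different ones. Hence one half, say $R_1$, is a single vertex $s$, and $R_2+z_2$ is a triad. For this triad we have $p_0=z_1$ and $z\in\{p_1,p_2\}$. Now $s$ contradicts Claim~\ref{c:common}.
\end{proof}

Two edges leaving $H$ form a \emph{weak couple} if they start in the same partite set, and they start at the same vertex, or in the same triad contained in $H$, or in the same component of $H$ that is a quad. Let $\mu(H)$ be the largest number of weak couples no two of which share an edge.

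\begin{claim}\label{c:third}
If a proper induced subgraph $H$ has no isolated vertex, then $3\ex(H)\le d(H)+\mu(H)$.
\end{claim}

\begin{proof}
Apply Theorem~\ref{t:structure} to $H$, and count edges leaving $H$ together with weak couples. A nest with no edge to the rest of $H$ contributes at least three, by Claim~\ref{c:conn}. A branch whose other leaks all leave $H$ contributes at least three, by Claim~\ref{c:thin}. So every $W_i$ contributes at least three, and every $R_j$ with two halves contributes at least six. If $R_j$ is a blossom, it has at least six ports, or it is a quad and contributes four edges and two weak couples.
\end{proof}

If at most three edges leaving $H$ start in each partite set, then $d(H)+\mu(H)\le8$. Together with Fact~\ref{f:gain}, this gives the following.

\begin{fact}\label{f:small}
If $U$ has gain at least $2$ and $G-U$ has no isolated vertex, then at least four edges leaving $U$ start in the same partite set.
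\end{fact}

\begin{claim}\label{c:triad}
Every triad is a $K_{2,3}$.
\end{claim}

\begin{proof}
Let $S$ be a triad, and put $H=G-(S-a_1)$. Then $d(H)=4$. The edges $p_0a_0$ and $p_2a_2$ do not form a weak couple of $H$. Indeed, $p_0\ne p_2$. A quad component would contain $a_1$, which has degree~$1$ in $H$. A triad $S'\subseteq H$ containing $p_0$ and $p_2$ would give a set $S\cup S'$ of order $\equiv1$ left by at most two edges. Hence $3\ex(H)\le5$, and since $|H|\equiv1$ we get $\ex(H)\le-1$.

It follows that $\ex(S-a_1)\ge2$, so $S-a_1$ has two weak couples. The two edges ending at $a_1$ start neither at the same vertex nor in the same triad. Therefore $S-a_1$ is a quad, and in it $a_2$ feeds $a_0$. So for each $i$ there is a set $D_i\subseteq S$ of size $h$ that contains $a_i$ and dominates all of $S$ except possibly the other two vertices $a_j$.

Suppose that $h>1$. Replace $S$ by a $K_{2,3}$ with terminals $a_0,a_1,a_2$, and take a minimum dominating set $D$ of this smaller graph. Let $D$ have $k\ge1$ vertices in the $K_{2,3}$. We replace them by at most $h-1+k$ vertices of $S$.
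\begin{itemize}
\item If $k=1$, then $D$ contains some $a_i$ and the two vertices $p_j$ with $j\ne i$. Use $D_i$.
\item If $k=2$ and $D$ contains at most one terminal, use (T1).
\item If $k=2$ and $D$ contains $a_i$ and $a_j$, then it contains the outside neighbor of the third terminal. Use $D_i+a_j$.
\item If $k\ge3$, use $D_0+a_1+a_2$.
\end{itemize}
This gives $\gamma(G)\le n/3$, a contradiction. Hence $|S|=5$, and $S$ is a $K_{2,3}$.
\end{proof}

By Claim~\ref{c:common}, the three outside neighbors of a $K_{2,3}$ pairwise have no common neighbor.

\subsection{There are no $4$-cycles}

A \emph{square} is a $4$-cycle that lies in no $K_{2,3}$; every square is a quad. A \emph{cluster} is a square or a $K_{2,3}$.

\begin{claim}\label{c:clusters}
The following hold.
\begin{itemize}
\item[(a)] No edge leaving a cluster lies on a $4$-cycle. Hence the clusters are pairwise disjoint.
\item[(b)] No edge joins two copies of $K_{2,3}$.
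\item[(c)] No quad disjoint from a square is adjacent to two opposite vertices of that square. Two squares are joined by at most one edge.
\end{itemize}
\end{claim}

\begin{proof}
(a) For a $K_{2,3}$ this holds because its outside neighbors are distinct. If it fails for a square, then two $4$-cycles share exactly one edge. They form paths $a_1a_2a_3$ and $b_1b_2b_3$ with edges $a_ib_i$. By Claim~\ref{c:conn}, these six vertices span no other edge. The set $N[\{a_1,b_3\}]$ has gain~$2$. In each partite set, at most three edges leave it, and they start at no more than two vertices. This contradicts Fact~\ref{f:small}.

(b) Suppose that two copies have terminals $a,b,c$ and $a',b',c'$, with $c$ adjacent to $c'$. This is the only edge between them, by Claim~\ref{c:conn} and $n\equiv2$. Replace the two copies by the $4$-cycle $aa'bb'$, and take a minimum dominating set $D$ of the resulting graph of order $n-6$. If $D$ misses this cycle, add $c$ and $c'$. If $D$ meets both $\{a,b\}$ and $\{a',b'\}$, add one twin of each copy. If it meets only $\{a,b\}$, say, add $c'$ and a twin of the second copy. Each time we obtain a dominating set of $G$ of size at most $n/3$, a contradiction.

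(c) Let opposite vertices $b,d$ of a square be adjacent to ports $b',d'$ of a quad. Since $b'$ feeds $d'$, choosing $b$ shows that the union of the square and the quad has gain~$2$. At most two edges leave this union in each partite set, contrary to Fact~\ref{f:small}. Two edges between two squares would join opposite vertices or lie on a $4$-cycle, so the second assertion follows.
\end{proof}

\begin{claim}\label{c:start}
Neither of the following configurations occurs.
\begin{itemize}
\item[(I)] A vertex $v$ lies in no cluster and has a neighbor $z$ in a cluster.
\item[(II)] A square $abcd$ has $a$ adjacent to a $K_{2,3}$, and the outside neighbor $z$ of $c$ lies in a cluster.
\end{itemize}
\end{claim}

\begin{proof}
Assume that $z\in Y$, and let $Q$ be its cluster. In (I), put $U=N[v]$ and $L=N(v)-z$. In (II), let $K$ be the $K_{2,3}$, with terminals $k_0,k_1,k_2$ and with $k_0$ adjacent to $a$. Put $U=K\cup\{a,b,c,d,z\}$ and $L=\{k_1,k_2,b,d\}$. This set $U$ is dominated by $c$, $k_0$ and a twin of $K$.

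In both cases $U$ has gain~$1$ and meets $Q$ only in $z$. Six edges leave $U$: two start at $z$ and four start in $L\subseteq Y$. By Claims~\ref{c:common} and~\ref{c:clusters},
\begin{equation}\label{e:L}
\text{no two of these four edges end at one vertex, or in one $K_{2,3}$ disjoint from $U$.}
\end{equation}

\emph{Case 1. $Q$ is a $K_{2,3}$.} Let $t,t'$ be its twins, and put $H=G-U$. The six edges leaving $H$ start at distinct vertices of $X$, two of them at $t$ and $t'$. Thus $H$ has no quad component and, by~\eqref{e:L}, no weak couple. Also $\ex(H)\ge2$.

Apply Theorem~\ref{t:structure} to $H$. No $R_j$ is a blossom, since no edge leaving $H$ starts in $Y$. So $H$ contains two disjoint pieces, namely two nests or the two halves of some $R_j$. As in Claim~\ref{c:third}, each piece accounts for at least three edges leaving $H$, and so for exactly three. Each piece is therefore a set with no edge to the rest of $H$, or a branch $(R,y)$ of width~$3$ whose other leaks all leave $H$. If $t$ lies in a piece of the first kind, then so does $t'$, and adding $z$ to this piece gives a cut of at most two edges.

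Hence $t$ and $t'$ are inner vertices of pieces of the second kind. They have the same neighbors, so they lie in the same piece $(R,y)$. A trivial blossom of $R$ forms a half by itself, and so it has a neighbor that is adjacent to no other inner vertex of $R$. Thus the blossom $C$ containing $t$ is nontrivial. It contains $t'$, because distinct blossoms of a region are not adjacent.

Follow the construction of $R$, starting from $C$. At each step, a vertex of a new pair receives one or two of the current leaks, and the other half adds at least two new leaks. So the number of leaks never decreases, and at the end it is at most~$5$. Hence $C$ is a quad, with leaks $tz$, $t'z$ and two leaks starting in $Y$. These last two have different outer ends, since otherwise we would have a triad with two edges to $z$.

It follows that $R\ne C$, that the first step removes one leak, which starts in $Y$, and that the number of leaks is~$5$ from then on. So every added half has width~$2$, every later step removes two leaks, and $y$ receives two leaks. The two leaks added by a half start in the same partite set, by Claim~\ref{c:thin}, and so do two leaks received by one vertex. The number of leaks starting in $Y$ therefore stays odd. But the three leaks of $R$ that leave $H$ all start in $X$, a contradiction.

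\smallskip
\emph{Case 2. $Q$ is a square $zxwy$.} Let $w'$ be the outside neighbor of $w$, and put $U'=U\cup N[w]$ and $H=G-U'$. Then $U'$ has gain~$2$. The edges leaving $U'$ start in $L\subseteq Y$ or in $L'=\{x,y,w'\}\subseteq X$, at most four in each. By Claims~\ref{c:common} and~\ref{c:clusters}(a), no two edges from $L'$ end at one vertex of $H$, or in one $K_{2,3}$ disjoint from $L'+w$. With~\eqref{e:L}, this shows that $H$ has no isolated vertex, and that every weak couple of $H$ comes from a quad component.

By Fact~\ref{f:small}, no edge joins $L$ to $L'$. By Fact~\ref{f:gain} and Claim~\ref{c:third}, $H$ has a quad component $N$. No vertex of $L\cup L'$ is adjacent to two ports of $N$, since by Claim~\ref{c:triad} it would form with $N$ a $K_{2,3}$ of an excluded kind. By Claim~\ref{c:clusters}(c), we may assume that $N$ is adjacent to $x$ and $w'$. Let $w''$ be the neighbor of $w'$ outside $U'\cup N$, and put $h=(|N|-1)/3$.

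In configuration (I), $N$ is adjacent to both vertices $\ell,\ell'$ of $L$. Choose $\ell$, $z$, $w'$, and $h$ vertices of $N$ that dominate $\ell'$ and the rest of $N$; this is possible because the two ports feed each other. These $h+3$ vertices dominate $U'\cup N$, the vertex $w''$ and the third neighbor of $\ell$. This set has $3h+11$ vertices, so it has gain~$2$. In each partite set, at most three edges leave it, and they start at no more than two vertices. This contradicts Fact~\ref{f:small}.

In configuration (II), we may assume by Claim~\ref{c:clusters}(c) that $N$ is adjacent to $k_1$. Choose $a$, $k_1$, $z$, $w'$, and $h$ vertices of $N$ that dominate the rest of $N$ and the second vertex of $L$ adjacent to $N$. If this second vertex is $k_2$, then $U'\cup N$ has gain~$3$, and the edges leaving it start at $b,d,y,w'$, one at each. Otherwise choose $k_2$ as well, and add $w''$ and the outside neighbor of $k_2$ to $U'\cup N$. The resulting set has gain~$2$. In each partite set, at most three edges leave it, and they start at no more than two vertices. Both cases contradict Fact~\ref{f:small}.
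\end{proof}

\begin{claim}\label{c:no4}
The graph $G$ contains no $4$-cycle.
\end{claim}

\begin{proof}
Suppose that it does. Since $G$ is connected and configuration (I) does not occur, every vertex lies in a cluster. By Claim~\ref{c:clusters}(b) and the absence of configuration (II), every cluster is a square. We repeatedly use that two squares are joined by at most one edge.

Consider a sequence of squares $Q_i=a_ib_ic_id_i$ in which $c_i$ is adjacent to $a_{i+1}$. The squares $Q_1,Q_2,Q_3$ are distinct. Assume that $a_1\in X$; then $c_3\in X$. It cannot be that $a_1$ is adjacent to $Q_3$ and $c_3$ is adjacent to $Q_1$. Reversing the sequence $Q_1,Q_2,Q_3$ if necessary, we may assume that $a_1$ is not adjacent to $Q_3$.

Put $U=N[\{c_1,c_2,c_3\}]$ and $H=G-U$. Then $H$ has no isolated vertex, and $a_1$ has degree~$1$ in $H$. The only edges leaving $U$ that start in $X$ are those at $b_2$ and $d_2$. So by Claim~\ref{c:clusters}(c), $H$ has no quad component. As $G$ has no $K_{2,3}$, the number $\mu(H)$ is the number of vertices of degree~$1$ in $H$.

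If $a_4\in Q_1$, then $U$ has gain~$2$, while $d(H)=7$ and $\mu(H)=1$. This contradicts Fact~\ref{f:gain} and Claim~\ref{c:third}. So $Q_4$ is a new square, $U$ has gain~$3$, and $d(H)=10$. The same two statements now give $\mu(H)\ge2$. Thus $b_4$ or $d_4$ has degree~$1$ in $H$, and we may assume that $b_4$ is adjacent to $b_1$.

Put $U'=U\cup N[c_4]$. The graph $G-U'$ has no isolated vertex, and five edges leaving $U'$ start in $Y$. If $a_5\in Q_2$, then $U'$ has gain~$3$ and two leaving edges start in $X$, so $d(G-U')+\mu(G-U')\le10$. Otherwise $a_5$ lies in a new square, $U'$ has gain~$4$, and five leaving edges start in $X$, so $d(G-U')+\mu(G-U')\le14$. Fact~\ref{f:gain} and Claim~\ref{c:third} require at least $12$ and $15$, respectively, a contradiction.
\end{proof}

By Claims~\ref{c:cubic} and~\ref{c:no4}, the bipartite graph $G$ is cubic and has girth at least~$6$. Theorem~\ref{t:CSZ} gives $\gs(G)=\gamma(G)\le\frac13n$, contrary to the choice of $G$. This proves Theorem~\ref{t:main}, and with it Theorem~\ref{t:cubic}.\qed

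\section{Concluding remarks}

With Theorems~\ref{t:CSZ} and~\ref{t:cubic}, both $\frac13$-conjectures studied by Dorbec and Henning~\cite{DH} are now settled. Theorem~\ref{t:CSZ} enters our argument only in its last step, for a $3$-edge-connected cubic bipartite graph of order congruent to~$2$ modulo~$3$. It would be of interest to handle this case with star partitions as well.

The proof suggests two questions. First, does every cubic bipartite graph have a partition into large stars? This would strengthen Theorem~\ref{t:cubic}, since the centers of such a partition form a dominating set of size at most $\frac13n$. Second, does the bound $\gamma(G)\le\frac13n$ hold for every bipartite graph of minimum degree at least~$3$? Our count of leaks uses the upper bound on the degrees, so it does not answer this question.

\end{document}
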